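\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{centernot}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\con}{\longleftrightarrow}
\newcommand{\ncon}{\centernot\longleftrightarrow}

\begin{document}

\title{A sharp criterion for the existence of a phase transition\\ for percolation using chains of cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Bernoulli bond percolation on a locally finite graph satisfies $p_c<1$ whenever $\sum_k k^{-2}\log(1+D_x(k))$ is bounded uniformly in $x$. Here $D_x(k)$ is the maximal length of a nested sequence of minimal cutsets around $x$, each with at most $k$ edges. This criterion contains the heat kernel condition of Duminil-Copin, Goswami, Raoufi, Severo and Yadin, the uniform transience condition of Easo, Severo and Tassion, and the isoperimetric condition of Hartarsky, Severo and Teixeira. It also shows that $p_c<1$ if vertices have uniformly positive $q$-capacity for some $q>1$, and that $p_c$ is at most a universal constant times the supremum of the Green function. The summability condition is optimal, even among subgraphs of $\Z^2$. In particular, a logarithmic isoperimetric inequality does not imply $p_c<1$. The proof combines a random contraction algorithm with a bound on the number of nearly minimal cuts that does not involve the number of vertices.
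\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Motivation.}
Benjamini and Schramm \cite{BS96} asked which geometric properties of a graph force percolation to have a non-trivial phase transition. A general answer was given by Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite[Theorem~1.1]{DGRSY20}. They showed that if a graph has bounded degree and the return probabilities of simple random walk satisfy
\begin{equation}\label{eq:heat}\tag{H$_d$}
p_n(x,x)\le c\,n^{-d/2}\qquad\text{for all $x$ and all $n\ge1$}
\end{equation}
with $d>4$, then for some $p<1$ every finite set $S$ is disconnected from infinity with probability at most $\exp[-\frac12{\rm cap}(S)]$.

This theorem has since been extended in two directions. The first assumes only that the random walk is uniformly transient \cite{EST25}. The second assumes an isoperimetric inequality slightly stronger than a logarithmic one \cite{Cut26a,Cut26b,HST26}. Neither assumption implies the other, and the proofs use different objects: random walks in the first case, volumes of clusters in the second.

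The simplest obstruction to percolation involves neither of these. It is a long sequence of small cutsets, each surrounding the previous one, as in $\Z$. We show that a quantitative bound on the length of such sequences suffices for $p_c<1$, that both earlier assumptions imply this bound, and that the bound cannot be weakened.

\paragraph{Main results.}
Let $G=(V,E)$ be an infinite, connected, locally finite graph. The degrees need not be bounded. Under $\PP_p$, edges are open independently with probability $p$, and $p_c(G)$ is the infimum of those $p$ for which an infinite open cluster exists with positive probability. We write $\partial A$ for the set of edges with exactly one endpoint in $A$. For a finite non-empty set $S\subset V$, let
\[
\chi(S):=\min\{|\partial A|:\ S\subset A\subset V,\ A\text{ finite}\}.
\]

Call a finite non-empty set $A\subset V$ \emph{solid} if it is connected and $V\setminus A$ has no finite connected component. The minimal cutsets separating $x$ from infinity are exactly the boundaries of the solid sets containing $x$. For $k>0$, the \emph{depth} $D_x(k)\in\{0,1,\dots,\infty\}$ is the supremum of the lengths $m$ of chains of solid sets
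\[
x\in A_1\subsetneq A_2\subsetneq\dots\subsetneq A_m\qquad\text{with }|\partial A_i|\le k\text{ for all }i.
\]
Our criterion is the finiteness of
\begin{equation}\label{eq:Gamma}
\Gamma(G):=\sup_{x\in V}\int_0^\infty\frac{\log(1+D_x(k))}{k^2}\,dk .
\end{equation}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that every infinite, connected, locally finite graph with $\Gamma(G)<\infty$ satisfies
\begin{equation}\label{eq:pc}
p_c(G)\le 1-e^{-C\Gamma(G)}<1 .
\end{equation}
Moreover, set $K:=e^{C(1+\Gamma(G))}$. For all $x$ and $n$, at most $K^n$ minimal cutsets of size $n$ separate $x$ from infinity, and for every $p\in[0,1]$ and every finite non-empty $S\subset V$,
\begin{equation}\label{eq:S}
(1-p)^{\chi(S)}\ \le\ \PP_p[S\ncon\infty]\ \le\ [K(1-p)]^{\chi(S)} .
\end{equation}
\end{theorem}

The next result gives two ways of checking the hypothesis. For $q>1$, let $R_q(G)\in(0,\infty]$ be the smallest constant such that
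\begin{equation}\label{eq:Rq}
|f(x)|^q\le R_q(G)\sum_{uv\in E}|f(u)-f(v)|^q
\end{equation}
for all $x\in V$ and all finitely supported $f$. Thus $1/R_q(G)$ is the infimum of the $q$-capacities of the vertices. By Dirichlet's principle \cite[Chapter~2]{LP16}, $R_2(G)=\sup_x\mathsf G(x,x)$, where $\mathsf G(x,x):=\sum_np_n(x,x)/\deg(x)$ is the Green function. Let also
\[
\psi_G(n):=\inf\{|\partial A|:\ n\le|A|\le2n\}.
\]

\begin{theorem}\label{thm:check}
For every $q>1$ there is a constant $C_q$ such that every graph $G$ as above satisfies
\[
\Gamma(G)\le C_qR_q(G)\qquad\text{and}\qquad\Gamma(G)\le3\sum_{j\ge0}\frac1{\psi_G(2^j)} .
\]
In particular, $p_c(G)<1$ as soon as $R_q(G)<\infty$ for some $q>1$, and there is a universal constant $C$ such that
\begin{equation}\label{eq:green}
p_c(G)\le C\sup_{x\in V}\mathsf G(x,x).
\end{equation}
\end{theorem}

Condition \eqref{eq:heat} with $d>2$ gives $R_2(G)<\infty$, and ${\rm cap}(S)\le\chi(S)$ by Dirichlet's principle. So the theorem of \cite{DGRSY20} follows from \eqref{eq:S} by taking $K(1-p)=e^{-1/2}$. The range $1<q<2$ goes beyond transience. By H\"older's inequality, it shows that $p_c(G)<1$ whenever each vertex emits a unit flow to infinity with uniformly bounded $\ell^r$ norm, for some $r<\infty$. The bound \eqref{eq:green} is of the correct order on regular trees of large degree.

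How much can the assumption $\Gamma(G)<\infty$ be relaxed? By \cite[Theorem~1]{EST25}, if $\inf_x\PP_p[x\con\infty]>0$ for some $p<1$, then the number of minimal cutsets of size $n$ around a vertex is at most exponential in $n$. In that case
\begin{equation}\label{eq:nec}
\sup_x\log(1+D_x(k))=O(k).
\end{equation}
The series in \eqref{eq:Gamma} only just diverges under \eqref{eq:nec}, so one might hope that \eqref{eq:nec} is also sufficient. One might at least hope that the stronger inequality $|\partial A|\ge c\log|A|$ is sufficient, as it is for wedges of $\Z^2$ \cite{Gri83}. Both statements are false, and the summability condition is the exact threshold.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $h:\{1,2,\dots\}\to[0,\infty)$ be non-decreasing. Then $p_c(G)<1$ holds for all graphs $G$ such that $D_x(k)\le2k^2e^{h(k)}$ for all $x$ and all integers $k\ge1$ if and only if $\sum_kh(k)/k^2<\infty$.
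\item Let $\psi:\{1,2,\dots\}\to(0,\infty)$ be non-decreasing, with $\psi(n)/\sqrt n$ non-increasing. Then $p_c(G)<1$ holds for all graphs $G$ such that $\inf_{A}|\partial A|/\psi(|A|)>0$, the infimum being over finite non-empty sets, if and only if $\sum_j1/\psi(2^j)<\infty$.
\end{enumerate}
In both cases, when the series diverges, there is a counterexample which is a connected subgraph of $\Z^2$.
\end{theorem}

For instance, some subgraph of $\Z^2$ has $p_c=1$ although $|\partial A|\ge c\log|A|\log\log|A|$ for all finite $A$ with $|A|\ge3$.

We obtain \eqref{eq:pc} from a statement about weighted graphs. Given weights $w_e\in(0,\infty)$, let $\PP_w$ be the measure under which each edge $e$ is open independently with probability $1-e^{-w_e}$. Define $\chi$, $D_x$ and $\Gamma$ as above, replacing $|\partial A|$ by $\sum_{e\in\partial A}w_e$. We also allow $G$ to be a finite connected graph in which a distinguished vertex $g$ plays the role of infinity. In that case only sets $A\not\ni g$ are considered, and $A$ is solid if both $A$ and $V\setminus A$ are connected.

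\begin{theorem}\label{thm:weighted}
There is a universal constant $C$ such that the following holds for every connected, locally finite weighted graph, finite or infinite. If $\Gamma(G)\le\gamma\le\frac12$, then for every vertex $x\neq g$,
\[
\PP_w[x\ncon\infty]\le\exp\big[-\big(1-C\gamma\log\tfrac1\gamma\big)\chi(\{x\})\big].
\]
\end{theorem}

The two bounds on $\Gamma$ in Theorem~\ref{thm:check} remain valid in this setting; see Section~\ref{sec:depth}.

\paragraph{Existing results.}
The use of cutsets goes back to Peierls \cite{Pei36}. Before \cite{DGRSY20}, it was known that $p_c<1$ for non-amenable graphs \cite{BS96}, and for graphs of polynomial growth under an isoperimetric inequality combined with planarity \cite{Koz07} or under a local isoperimetric inequality \cite{Tei16}.

Easo, Severo and Tassion \cite{EST25} proved the converse to Peierls' argument quoted above. They also proved that the number of minimal cutsets is exponentially bounded when $R_2(G)<\infty$, and observed that such a count yields surface-order estimates of the type \eqref{eq:S}. Their method is to construct a random cutset which takes each possible value with at least exponentially small probability.

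The question of Benjamini and Schramm on graphs of isoperimetric dimension larger than $1$ was settled in \cite{Cut26a,Cut26b}, under the assumption $\sum_j1/\psi_G(2^j)<\infty$. The proof uses a variant of Karger's contraction algorithm \cite{Kar93} in which the cluster of smallest volume is merged with a neighbor. (We rely on the account of these two notes given in \cite{HST26}.) Hartarsky, Severo and Teixeira \cite{HST26} extended the result to weighted graphs. They proved that if $\sigma:=\sum_j1/\psi_G(2^j)<1/625$, then $\PP_w[x\ncon\infty]\le\exp[-(1-25\sqrt\sigma)\chi(\{x\})]$. Theorem~\ref{thm:weighted} has a weaker hypothesis and replaces $\sqrt\sigma$ by $\sigma\log\frac1\sigma$. On the other hand, our numerical constants are much worse, and \cite{HST26} allows infinite degrees.

Remark~\ref{rem:example} describes a graph with $\Gamma(G)<\infty$ in which no infinite connected subgraph satisfies the hypothesis of \cite{EST25} or that of \cite{HST26}. We are not aware of earlier versions of Theorem~\ref{thm:sharp}, of \eqref{eq:green}, or of the case $q<2$ of Theorem~\ref{thm:check}.

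\paragraph{Discussion on the strategy of proof.}
As in \cite{EST25,Cut26a,HST26}, we run a random procedure and bound from below the probability that a given cutset survives it. Since we have no control on volumes, we measure progress by the edge-connectivity $\lambda$ of the contracted graph, which we raise by a factor $11/10$ in each round. A round has two phases. First, each edge is contracted independently with probability of order $\lambda^{-1}\log D_x(2\lambda)$, where $x$ is one of its endpoints. Then the cuts of weight close to $\lambda$ that remain are destroyed one at a time. Summing the probabilities in the first phase over all rounds produces the integral \eqref{eq:Gamma}.

For this to work, the first phase must destroy most nearly minimal cuts. Karger's classical bound on their number is polynomial in the number of vertices, which is of no use here. The main new ingredient is Lemma~\ref{lem:count}, which bounds the number of such cuts around a vertex by a constant times the square of the depth. Its proof starts from the tree-packing argument of \cite{Kar00}, and extracts a long chain from the level sets of the averaged indicator function of a large family of cuts.

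To handle small weights we use an idea of \cite{HST26}: a closed cutset of minimal weight is \emph{cohesive}, meaning that the weak links on either side of it contain open edges. The probability of this event compensates for the cost of contracting these links.

The examples for Theorem~\ref{thm:sharp} are series-parallel constructions in the spirit of Moore and Shannon \cite{MS56}, drawn inside the square lattice.

\paragraph{Open problems.}
Theorem~\ref{thm:sharp} says that no better criterion can be phrased as a bound on the depth or on the isoperimetric profile. It does not say that $\Gamma(G)<\infty$ is necessary for an individual graph, and this is false: a logarithmic wedge of $\Z^2$ has $p_c<1$ \cite{Gri83} and $\Gamma=\infty$. Flows contain finer information than chains, and we have not been able to decide the following endpoint version of Theorem~\ref{thm:check}.

\begin{problem}
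Suppose that each vertex emits a unit flow $\theta$ to infinity such that $\sum_n\theta^*(n)/n$ is uniformly bounded, where $\theta^*$ is the decreasing rearrangement of $|\theta|$. Must $p_c(G)<1$?
\end{problem}

The logarithm in Theorem~\ref{thm:weighted} comes from a single place, Step~3 in Section~\ref{sec:contraction}.

\begin{problem}
Can $\gamma\log\frac1\gamma$ be replaced by $\gamma$ in Theorem~\ref{thm:weighted}?
\end{problem}

\paragraph{Notation.}
For a set $F$ of edges, $w(F):=\sum_{e\in F}w_e$. For a set $A$ of vertices, $\|A\|:=w(\partial A)$. For an edge $e=uv$, $|\nabla f(e)|:=|f(u)-f(v)|$. Symmetric differences are denoted by $\triangle$.

\paragraph{Organization of the paper.}
Section~\ref{sec:contraction} proves Theorems~\ref{thm:main} and~\ref{thm:weighted} assuming the counting lemma, which is established in Section~\ref{sec:count}. Sections~\ref{sec:depth} and~\ref{sec:sharp} prove Theorems~\ref{thm:check} and~\ref{thm:sharp} respectively.

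\section{Random contraction and Bernoulli percolation}\label{sec:contraction}

A \emph{network} is a finite connected multigraph $N=(V,E)$ with positive weights $w$ and a root $g$. A \emph{region} is a non-empty subset of $V\setminus\{g\}$. The network is \emph{$\lambda$-connected} if $\|A\|\ge\lambda$ for every region $A$. We use the standard relations
\begin{equation}\label{eq:submod}
\partial(A\triangle B)=\partial A\,\triangle\,\partial B,\qquad\|A\cup B\|+\|A\cap B\|\le\|A\|+\|B\|,
\end{equation}
and the following observation:
\begin{equation}\label{eq:solid}
\text{in a $\lambda$-connected network, every region with $\|A\|<2\lambda$ is solid.}
\end{equation}
Indeed, if $A$ or its complement splits into two non-empty parts with no edge between them, then $\partial A$ is the disjoint union of the boundaries of these parts, and each of them has weight at least $\lambda$.

Given a percolation configuration $\omega$, say that a region $U$ is \emph{cohesive} if $\partial A\setminus\partial U$ contains an open edge for every region $A$ such that
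\begin{equation}\label{eq:cohesive}
\|A\|<\|U\|\qquad\text{and}\qquad w(\partial A\setminus\partial U)<w(\partial A\cap\partial U).
\end{equation}
This is a variant of the notion introduced in \cite{HST26}. It depends only on the edges outside $\partial U$. All our upper bounds derive from the next proposition.

\begin{proposition}\label{prop:main}
There is a universal constant $C_0$ with the following property. Let $N$ be a network with $\lambda_0:=\min_A\|A\|\ge1$, the minimum being over regions. Set
\[
\lambda_j:=\big(\tfrac{11}{10}\big)^j\lambda_0,\qquad\varepsilon:=C_0\Big(\Gamma(N)+\frac{\log(2\lambda_0)}{\lambda_0}\Big).
\]
Let $\PP$ be a product measure under which each edge $e$ is open with probability at most $w_e$. Then for every $x\ne g$ and $J\ge0$,
\begin{equation}\label{eq:prop}
\sum_{\substack{U\text{ region},\ x\in U\\ \lambda_J\le\|U\|<\lambda_{J+1}}}\PP[U\text{ is cohesive}]\le e^{\varepsilon\lambda_J}.
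\end{equation}
\end{proposition}

We first deduce the two theorems. If $G$ is infinite and $\Lambda$ is solid, let $N_\Lambda$ be the network obtained by identifying $V\setminus\Lambda$ to a root $g$. A subset of $\Lambda$ is solid in $N_\Lambda$ if and only if it is solid in $G$, so $\Gamma(N_\Lambda)\le\Gamma(G)$. Balls with their holes filled in form an exhaustion of $G$ by solid sets.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By exhaustion, it is enough to consider a network. A region of weight $\lambda_0$ is solid by \eqref{eq:solid}, so each of its vertices has depth at least $1$ for $k\ge\lambda_0$. Hence $\gamma\ge(\log2)/\lambda_0$, and in particular $\lambda_0\ge2\log2>e/2$. The function $\log(2t)/t$ is decreasing on $[e/2,\infty)$, so both $\varepsilon$ and $1/\lambda_0$ are at most a universal constant times $\gamma\log\frac1\gamma$.

Suppose that $x\ncon g$. Among the regions containing $x$ whose boundary is closed, choose $U$ of minimal weight. We claim that $U$ is cohesive. Otherwise some region $A$ satisfies \eqref{eq:cohesive} and has a closed boundary. Then $A$ and $U\triangle A$ both have closed boundaries of weight less than $\|U\|$, by \eqref{eq:submod} and \eqref{eq:cohesive}. One of them contains $x$, which contradicts minimality. By independence,
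\[
\PP_w[x\ncon g]\le\sum_{U\ni x}e^{-\|U\|}\,\PP_w[U\text{ is cohesive}].
\]
Write $\chi=\chi(\{x\})\ge\lambda_0$, and let $J_0$ be such that $\lambda_{J_0}\le\chi<\lambda_{J_0+1}$. Then $\lambda_{J_0+1+i}\ge\chi+i/10$ for $i\ge0$. Proposition~\ref{prop:main} applies because $1-e^{-w_e}\le w_e$. If $\varepsilon\le\frac12$, it gives
\[
\PP_w[x\ncon g]\le e^{-(1-\varepsilon)\chi}\Big(1+\sum_{i\ge0}e^{-i/20}\Big)\le22\,e^{-(1-\varepsilon)\chi}.
\]
Since $22\le e^{4\chi/\lambda_0}$, we obtain $\PP_w[x\ncon g]\le\exp[-(1-2\varepsilon-4/\lambda_0)\chi]$. This last bound is trivially true when $\varepsilon>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Giving every edge the weight $\beta$ divides $\Gamma$ by $\beta$. Fix a universal $\gamma\in(0,\frac12]$ for which the quantity $C\gamma\log\frac1\gamma$ in Theorem~\ref{thm:weighted} is less than $1$, and take $\beta=\Gamma(G)/\gamma$. Then $x\con\infty$ has positive probability at $p=1-e^{-\beta}$, which proves \eqref{eq:pc}.

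Next, apply Proposition~\ref{prop:main} to $N_\Lambda$, with unit weights and all edges open. If $U$ is solid, the only region $A$ with $\partial A\subset\partial U$ is $U$ itself, so $U$ is cohesive. Since $\log(2t)/t\le1$, letting $\Lambda$ increase to $V$ shows that at most $\kappa^n$ solid sets with $n$ boundary edges contain $x$, where $\kappa:=e^{C_0(1+\Gamma(G))}$.

The lower bound in \eqref{eq:S} is obtained by closing the boundary of an optimal set. For the upper bound, suppose that $S\ncon\infty$. Let $W$ consist of the clusters of the vertices of $S$, together with the finite components of the complement of their union. Then $W$ is finite, $\partial W$ is closed, and $n:=|\partial W|\ge\chi(S)$. The connected components of $W$ are solid, each of them meets $S$, and their boundaries partition $\partial W$. Fix an order on $S$, and list the components so that each contains the first vertex of $S$ not covered by the preceding ones. The sizes of their boundaries form one of the $2^{n-1}$ compositions of $n$, and for each composition there are at most $\kappa^n$ possibilities for $W$. If $4\kappa(1-p)\le1$, we deduce that
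\[
\PP_p[S\ncon\infty]\le\frac12\sum_{n\ge\chi(S)}[2\kappa(1-p)]^n\le[4\kappa(1-p)]^{\chi(S)}.
\]
If $4\kappa(1-p)>1$, the final bound holds trivially. So \eqref{eq:S} holds for any $K\ge4\kappa$.
\end{proof}

The proof of Proposition~\ref{prop:main} rests on a counting lemma. In a $\lambda$-connected network, call a region $A$ \emph{light} if $\|A\|<\frac{11}{10}\lambda$. Define its \emph{height} ${\rm ht}(A)$ as the maximal length $m$ of a chain of regions $A=A_1\subsetneq\dots\subsetneq A_m$ with $\|A_i\|<2\lambda$ for all $i$.

\begin{lemma}\label{lem:count}
In a $\lambda$-connected network, for every $m\ge1$, each vertex belongs to at most $756\,m^2$ light regions of height at most $m$.
\end{lemma}

We postpone its proof to Section~\ref{sec:count}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $\Gamma=\Gamma(N)$. Contracting a set $F$ of edges of $N$ produces a network, rooted at the image of $g$. We identify its regions with the regions $A$ of $N$ such that $\partial A\cap F=\emptyset$. This identification preserves $\partial A$. A region which is solid after contraction is also solid in $N$, because the contracted classes are connected. By \eqref{eq:solid}, a light region $A$ of a $\lambda$-connected contraction of $N$ therefore satisfies
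\begin{equation}\label{eq:height}
{\rm ht}(A)\le D_u(2\lambda)\qquad\text{for every vertex $u$ of $N$ in }A,
\end{equation}
where the height is computed in the contraction and the depth in $N$.

\paragraph{Step 1.} {\em The algorithm.}
\medbreak
For an edge $e=uv$ and $j\ge0$, set
\[
\delta_j(e):=\frac{16}{\lambda_j}\log\big[(1+D_u(2\lambda_j))(1+D_v(2\lambda_j))\big],
\]
with the convention $D_g=0$. Since $\int_{2\lambda_j}^{2\lambda_{j+1}}k^{-2}dk=1/(22\lambda_j)$ and the depth is non-decreasing in $k$,
\begin{equation}\label{eq:load}
\sum_{j\ge0}\delta_j(e)\le704\,\Gamma .
\end{equation}
Fix an order on the regions of $N$ and an order on its edges. Start from $N_0=N$. For $j=0,\dots,J-1$, round $j$ transforms $N_j$ into $N_{j+1}$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Mark each edge $e\in E$ independently with probability $1-e^{-\delta_j(e)w_e}$, and contract the marked edges.
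\item As long as the current network has a region of weight less than $\lambda_{j+1}$, take the first such region $A$ and contract one edge $e\in\partial A$, chosen with probability $w_e/\|A\|$. We call this a \emph{move on $A$}.
\end{enumerate}
Each move reduces the number of vertices, so the round ends. By construction, $N_j$ is $\lambda_j$-connected for every $j$ (vacuously so if it has a single vertex). The moves of round $j$ are made on distinct light regions of $N_j$. A \emph{history} $\tau$ is the record of all marks and all moves. Let $\Q$ be its law.

Let $\mathcal U$ be the family of regions over which the sum \eqref{eq:prop} runs. Say that $U\in\mathcal U$ \emph{survives} if no edge of $\partial U$ is ever contracted. In that case $U$ is a light region of $N_J$ containing $x$. By \eqref{eq:Gamma}, $\log(1+D_x(k))\le\Gamma k$ for all $k$. So Lemma~\ref{lem:count} and \eqref{eq:height} give
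\begin{equation}\label{eq:survivors}
\sum_{U\in\mathcal U}\Q[U\text{ survives}]\le756\,D_x(2\lambda_J)^2\le756\,e^{4\Gamma\lambda_J}.
\end{equation}

It remains to compare $\Q[U\text{ survives}]$ with $\PP[U\text{ is cohesive}]$. Fix $U\in\mathcal U$ and write $\Pi=\partial U$. Call a light region $A$ of $N_j$, and also a move on it in round $j$, \emph{good} if $w(\partial A\setminus\Pi)\ge\lambda_j/4$, and \emph{bad} otherwise. For $j<J$, a bad region satisfies \eqref{eq:cohesive}, since $\lambda_j\le\|A\|<\lambda_{j+1}\le\|U\|$.

For each $\omega$ in which $U$ is cohesive, we can thus define a modified algorithm, with law $\Q^\omega$, by the following changes:
\begin{itemize}[noitemsep]
\item the edges of $\Pi$ are never marked;
\item a good move on $A$ contracts $e\in\partial A\setminus\Pi$ with probability $w_e/w(\partial A\setminus\Pi)$;
\item a bad move on $A$ contracts the first edge of $\partial A\setminus\Pi$ that is open in $\omega$.
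\end{itemize}
Under $\Q^\omega$, the region $U$ always survives.

\paragraph{Step 2.} {\em The good moves have a small total cost.}
\medbreak
For a history $\tau$ in which $U$ survives, set
\[
X(\tau):=\sum_{\text{good moves}}\log\frac{\|A\|}{w(\partial A\setminus\Pi)},
\]
where $A$ is the region on which the move is made. Since $\log(1+t)\le t$, a good move on $A$ in round $j$ contributes at most $4w(\partial A\cap\Pi)/\lambda_j$.

Work under $\Q^\omega$ and condition on the rounds preceding round $j$. Let $A$ be a good light region of $N_j$. Every edge $e\in\partial A$ has an endpoint in $A$, so \eqref{eq:height} gives $\delta_j(e)\ge16\log(1+{\rm ht}(A))/\lambda_j$. A move on $A$ can occur in round $j$ only if no edge of $\partial A\setminus\Pi$ is marked in that round. This has probability at most $(1+{\rm ht}(A))^{-4}$. Hence the conditional expectation of the contribution of round $j$ to $X$ is at most
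\[
\frac4{\lambda_j}\sum_{e\in\Pi}w_e\sum_{\substack{A\text{ light in }N_j\\ e\in\partial A}}\frac1{(1+{\rm ht}(A))^4}
\ \le\ \frac{4\|U\|}{\lambda_j}\cdot2\sum_{m\ge1}\frac{756\,m^2}{(1+m)^4}\ \le\ \frac{4000\,\|U\|}{\lambda_j}.
\]
Here we applied Lemma~\ref{lem:count} to each endpoint of $e$. Since $\sum_j1/\lambda_j=11/\lambda_0$, Markov's inequality yields
\begin{equation}\label{eq:good}
\Q^\omega[X\le M]\ge\tfrac12,\qquad\text{where }M:=88000\,\|U\|/\lambda_0 .
\end{equation}

\paragraph{Step 3.} {\em There are at most $4\|U\|/\lambda_j$ bad moves in round $j$.}
\medbreak
Suppose that the bad moves of round $j$ are made on $A_1,\dots,A_r$, in this order, and contract the edges $e_1,\dots,e_r$. Then $e_i\in\partial A_i$, and $e_i\notin\partial A_l$ for $l>i$. It follows that the functions $\mathbf 1_{A_1},\dots,\mathbf 1_{A_r}$ are linearly independent: a non-trivial combination whose first non-zero coefficient has index $i$ takes different values at the two ends of $e_i$.

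Let $F:=\Pi\cup\partial A_1\cup\dots\cup\partial A_r$. Since the moves are bad, $w(F)\le\|U\|+r\lambda_j/4$. Each $\mathbf 1_{A_i}$ is constant on the connected components of $N_j$ with $F$ removed, and vanishes on the component of the root. So there are at least $r$ other components. Each of them has a boundary of weight at least $\lambda_j$ contained in $F$, and an edge lies in at most two of these boundaries. Therefore
\[
r\lambda_j\le2w(F)\le2\|U\|+r\lambda_j/2,
\]
which gives $r\le4\|U\|/\lambda_j$. As $\lambda_0\ge1$, every history in which $U$ survives satisfies
\begin{equation}\label{eq:bad}
\sum_{\text{bad moves}}\log\|A\|\le4\|U\|\sum_{j\ge0}\frac{\log\lambda_{j+1}}{\lambda_j}\le4\|U\|\,\frac{11\log\lambda_0+12}{\lambda_0}=:M' .
\end{equation}

\paragraph{Conclusion of the proof.}
Let $\tau$ be a history in which $U$ survives, and let $\omega$ be such that $U$ is cohesive. Comparing the probabilities of the successive choices under the two algorithms, we get
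\[
\Q^\omega[\tau]\le\Q[\tau]\,\exp\Big(\sum_{j<J}\sum_{e\in\Pi}\delta_j(e)w_e+X(\tau)\Big)\prod_{\text{bad moves}}\frac{\|A\|}{w_e}\,\mathbf 1_{\{e\text{ is open in }\omega\}},
\]
where, in the product, $A$ and $e$ are the region and the contracted edge of the move. These edges are distinct and are determined by $\tau$. So the probability under $\PP$ that they are all open is at most the product of their weights. Together with \eqref{eq:load} and \eqref{eq:bad}, this gives
\[
\EE\big[\mathbf 1_{\{U\text{ is cohesive}\}}\Q^\omega[\tau]\big]\le\Q[\tau]\exp\big(704\,\Gamma\|U\|+X(\tau)+M'\big).
\]
Sum over the histories in which $U$ survives and $X\le M$. By \eqref{eq:good},
\[
\tfrac12\,\PP[U\text{ is cohesive}]\le\Q[U\text{ survives}]\exp\big(704\,\Gamma\|U\|+M+M'\big).
\]
Finally, sum over $U\in\mathcal U$, using $\|U\|\le\frac{11}{10}\lambda_J$ and \eqref{eq:survivors}. The numerical prefactor $2\cdot756$ is absorbed in $e^{\varepsilon\lambda_J}$ for $C_0$ large, because $\lambda_J\log(2\lambda_0)/\lambda_0\ge\log2$. This proves \eqref{eq:prop}.
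\end{proof}

\section{Counting nearly minimal cuts}\label{sec:count}

In this section we fix a $\lambda$-connected network and an integer $m\ge1$, and prove Lemma~\ref{lem:count}. The height enters only through the following statement.

\begin{lemma}\label{lem:popular}
Let $\cF$ be a non-empty family of light regions of height at most $m$. Let $u,v$ be vertices such that $u\in A$ and $v\notin A$ for all $A\in\cF$. Then every path from $u$ to $v$ contains an edge which belongs to $\partial A$ for at least $|\cF|/(7m)$ regions $A\in\cF$.
\end{lemma}

We first explain why this is enough. We use the theorem of Nash-Williams and Tutte \cite{NW61,Tut61}, in the following form: a finite $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\cF_0$ be the family of light regions of height at most $m$ that contain a given vertex $x$. We may assume that $\cF_0$ is non-empty.

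\paragraph{Step 1.} {\em Choosing a spanning tree.}
\medbreak
This step follows \cite{Kar00}. Replace each edge $e$ by $\lceil nw_e\rceil$ parallel copies. The resulting multigraph contains $\lfloor n\lambda/2\rfloor$ edge-disjoint spanning trees, and the boundary of a light region contains at most $\frac{11}{10}n\lambda+|E|$ of its edges. For $n$ large, these trees therefore have on average at most $9/4$ edges in the boundary of any given light region. Each of them has at least one, so a proportion at least $3/8$ of them have at most two. By averaging, there is a spanning tree $T$ of the network such that
\[
\cF_1:=\{A\in\cF_0:\ |\partial A\cap T|\le2\}\quad\text{satisfies}\quad|\cF_1|\ge|\cF_0|/3 .
\]
Note that a region $A$ is determined by $\partial A\cap T$.

\paragraph{Step 2.} {\em The first tree edge.}
\medbreak
Apply Lemma~\ref{lem:popular} to $\cF_1$ and the path from $x$ to $g$ in $T$. We obtain an edge $e_1$ on this path such that
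\[
\cF_2:=\{A\in\cF_1:\ e_1\in\partial A\}\quad\text{satisfies}\quad|\cF_2|\ge|\cF_1|/(7m).
\]
Let $B$ be the vertex set of the component of $x$ in $T\setminus\{e_1\}$, and write $e_1=ab$ with $a\in B$. For $A\in\cF_2$, the path crosses $\partial A$ an odd number of times, hence exactly once. Thus $a\in A$ and $b\notin A$.

\paragraph{Step 3.} {\em The second tree edge.}
\medbreak
Let $\cF_3:=\cF_2\setminus\{B\}$. We show that $|\cF_3|\le35m$, assuming as we may that $\cF_3\ne\emptyset$. For $A\in\cF_3$, the set $A\triangle B$ is a region, so
\[
w(\partial B\setminus\partial A)+w(\partial A\setminus\partial B)\ge\lambda .
\]
We also have $w(\partial B\setminus\partial A)-w(\partial A\setminus\partial B)=\|B\|-\|A\|$. Adding the two relations and using $\|B\|\ge\lambda$,
\[
w(\partial B\setminus\partial A)\ge\tfrac12\big(\|B\|-\tfrac1{10}\lambda\big)\ge\tfrac9{20}\|B\| .
\]
By averaging, some edge $yz\in\partial B$, with $y\in B$ and $z\notin B$, lies outside $\partial A$ for a proportion at least $9/20$ of the regions $A\in\cF_3$. Such a region contains either both of $y,z$ or neither. Hence there is a subfamily $\cF_4\subset\cF_3$ with $|\cF_4|\ge|\cF_3|/5$ for which one of the following holds:
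\begin{itemize}[noitemsep]
\item every $A\in\cF_4$ contains $a$ and does not contain $y$;
\item every $A\in\cF_4$ contains $z$ and does not contain $b$.
\end{itemize}
Neither the path from $a$ to $y$ in $T$ nor the path from $z$ to $b$ in $T$ uses $e_1$. So Lemma~\ref{lem:popular} provides an edge $e_2\in T\setminus\{e_1\}$ that belongs to $\partial A$ for at least $|\cF_4|/(7m)$ regions $A\in\cF_4$. These regions all satisfy $\partial A\cap T=\{e_1,e_2\}$, so there is only one of them. Thus $|\cF_4|\le7m$ and $|\cF_3|\le35m$.

Altogether, $|\cF_0|\le3\cdot7m\cdot(35m+1)\le756\,m^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:popular}]
Let $f(z)$ be the proportion of regions in $\cF$ that contain $z$. Then $f(u)=1$ and $f(v)=f(g)=0$. For every edge $e$, the proportion of $A\in\cF$ with $e\in\partial A$ is at least $|\nabla f(e)|$. It is therefore enough to find two consecutive values of $f$ that differ by at least $1/(7m)$, since any path from $u$ to $v$ has an edge that jumps over the interval between them.

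For $s\in[0,1)$, the level set $L_s:=\{f>s\}$ is a region containing $u$. Hence $\|L_s\|\ge\lambda$, while
\[
\int_0^1\|L_s\|\,ds=\sum_ew_e|\nabla f(e)|\le\frac1{|\cF|}\sum_{A\in\cF}\|A\|\le\tfrac{11}{10}\lambda .
\]
So the set of $s$ with $\|L_s\|\ge\frac32\lambda$ has measure at most $1/5$, and
\[
I:=\{s\in[0,\tfrac12):\ \|L_s\|<\tfrac32\lambda\}
\]
has measure at least $3/10$. Let $M_1\subsetneq\dots\subsetneq M_r$ be the distinct sets among $(L_s)_{s\in I}$.

We claim that $r\le2m$. For $2\le i\le r$, pick $z_i\in M_i\setminus M_{i-1}$. Then $f(z_i)<\frac12$, so by averaging some $A\in\cF$ avoids at least $(r-1)/2$ of the vertices $z_i$. The set $A\cap M_i$ contains $u$, so it is a region, and \eqref{eq:submod} gives
\[
\|A\cup M_i\|\le\|A\|+\|M_i\|-\lambda<2\lambda .
\]
In the chain $A\subset A\cup M_1\subset\dots\subset A\cup M_r$, the inclusion $A\cup M_{i-1}\subset A\cup M_i$ is strict whenever $z_i\notin A$. Therefore $m\ge{\rm ht}(A)\ge1+(r-1)/2$, which proves the claim.

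It follows that $L_s$ is constant on a set of values of $s$ of measure at least $3/(20m)\ge1/(7m)$. The maximal sets on which $s\mapsto L_s$ is constant are the intervals between consecutive values of $f$, so the proof is complete.
\end{proof}

\begin{remark}
The exponent $2$ in Lemma~\ref{lem:count} is optimal. On a long cycle with edge weights $\lambda/2$, the vertex opposite to the root lies in order $m^2$ light regions of height at most $m$.
\end{remark}

\section{Bounding the depth by capacity and isoperimetry}\label{sec:depth}

Here $G$ is weighted, and may be finite or infinite. In \eqref{eq:Rq}, the term of an edge $e$ is multiplied by $w_e$, and in the definition of $\psi_G$, $|\partial A|$ is replaced by $\|A\|$. If $G$ is finite, we require $f(g)=0$ in \eqref{eq:Rq}. As in \cite{HST26}, we then define $\psi_G(n)$ using all sets $A\subset V$ with $n\le|A|\le\min\{2n,|V|/2\}$, and set $\psi_G(n)=\infty$ if there are none.

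\begin{proposition}\label{prop:depth}
Let $q>1$ and $I_q:=\int_0^\infty[\log(1+1/t)]^q\,dt<\infty$. For every vertex $x$ and every $k>0$,
\begin{align}
\log(1+D_x(k))&\le2\,\big(8I_qR_q(G)\,k\big)^{1/q},\label{eq:depthq}\\
\log(1+D_x(k))&\le\log4\cdot\#\{j\ge0:\ \psi_G(2^j)\le2k\}.\label{eq:depthpsi}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:check}]
Write $R=R_q(G)$, and assume that it is finite. Applying \eqref{eq:Rq} to indicator functions shows that $D_x(k)=0$ for $k<1/R$. So \eqref{eq:depthq} gives
\[
\Gamma(G)\le2(8I_qR)^{1/q}\int_{1/R}^\infty k^{1/q-2}dk=\frac{2q}{q-1}(8I_q)^{1/q}\,R .
\]
Integrating \eqref{eq:depthpsi} against $k^{-2}dk$ gives $\Gamma(G)\le2\log4\sum_j1/\psi_G(2^j)$, and $2\log4<3$. The remaining assertions follow from \eqref{eq:pc}, since $1-e^{-t}\le t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Consider a chain of solid sets $A_1\subsetneq\dots\subsetneq A_m$ with $m\ge1$ and $\|A_i\|\le k$, and put $A_0:=\emptyset$. We bound $\log(1+m)$ in two ways.

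\medbreak\noindent{\em Proof of \eqref{eq:depthq}.}
Set $\ell(z):=i$ for $z\in A_i\setminus A_{i-1}$, and $\ell(z):=m+1$ for $z\notin A_m$. Then
\begin{equation}\label{eq:length}
\sum_ew_e|\nabla\ell(e)|=\sum_{i=1}^m\|A_i\|\le km .
\end{equation}
For $1\le i\le m$, define
\[
f_i(z):=\max\Big\{0,\ \log\frac{m+2-i}{1+|\ell(z)-i|}\Big\}.
\]
This function is supported in $A_m$, and equals $\log(m+2-i)$ on the non-empty set $A_i\setminus A_{i-1}$.

Consider an edge $e$ whose endpoints have levels $s$ and $t$, and let $L:=|s-t|$. With $d_i:=1+\min\{|s-i|,|t-i|\}$, we have $|\nabla f_i(e)|\le\log(1+L/d_i)$. Each positive integer equals $d_i$ for at most four values of $i$. Comparing the sum with an integral,
\[
\sum_{i=1}^m|\nabla f_i(e)|^q\le4\sum_{d\ge1}\big[\log(1+L/d)\big]^q\le4I_qL .
\]
Apply \eqref{eq:Rq} to each $f_i$, sum over $i$, and use \eqref{eq:length}:
\[
\sum_{n=2}^{m+1}(\log n)^q\le4I_qR_q(G)\,km .
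\]
At least $m/2$ of the integers $n$ in this sum satisfy $n\ge(m+2)/2\ge\sqrt{m+1}$. So the left-hand side is at least $\frac m2[\frac12\log(m+1)]^q$, and \eqref{eq:depthq} follows.

\medbreak\noindent{\em Proof of \eqref{eq:depthpsi}.}
Let $\nu$ be the number of $j$ with $\psi_G(2^j)\le2k$. Considering $A_1$, or its complement when $G$ is finite and $|A_1|>|V|/2$, shows that $\nu\ge1$. Let $r:=\lfloor\log_2m\rfloor$. The set $B_0:=A_{2^r}$ is a union of $2^r$ consecutive layers $A_i\setminus A_{i-1}$. Split these layers into two consecutive groups of $2^{r-1}$ layers, and let $B_1$ be the union of the group with fewer vertices. Repeating this gives non-empty sets $B_1,\dots,B_r$ with $|B_t|\le|B_{t-1}|/2$.

Each $B_t$ has the form $A_b\setminus A_a$, so $\|B_t\|\le2k$. For $t\ge1$ we also have $|B_t|\le|V|/2$. Thus $j=\lfloor\log_2|B_t|\rfloor$ satisfies $\psi_G(2^j)\le2k$, and these $r$ values of $j$ are distinct. Hence $\nu\ge\max\{r,1\}$ and $1+m\le2^{r+1}\le4^\nu$.
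\end{proof}

\begin{remark}\label{rem:example}
Theorem~\ref{thm:main} covers strictly more than the two earlier criteria together. Replace each edge $e=uv$ of $\Z^2$ by a cube $\{0,\dots,n_e\}^3$, joining $u$ and $v$ to opposite corners by single edges, where $n_e\to\infty$ as $e$ goes to infinity. Shorting the cubes gives a subdivision of $\Z^2$, so this graph and all its connected subgraphs are recurrent. Every infinite connected subgraph crosses infinitely many cubes, so it contains arbitrarily large finite sets with at most two boundary edges. However, $\Z^2$ carries a unit flow to infinity with finite $\ell^3$ norm, and effective resistances within three-dimensional cubes are uniformly bounded. Combining the corresponding flows gives $R_{3/2}(G)<\infty$, hence $\Gamma(G)<\infty$.
\end{remark}

\section{Subgraphs of the square lattice with no phase transition}\label{sec:sharp}

Let $\ell_0\le\ell_1\le\dots$ be powers of $2$. For $y\ge1$, let $v(y)$ be the largest integer $i$ such that $2^i$ divides $y$. Define a graph $G_\ell$ on the quadrant $\{0,1,2,\dots\}^2$ as follows. All horizontal edges of $\Z^2$ are present. The vertical edge between $(x,y-1)$ and $(x,y)$ is present if and only if $x$ is a positive multiple of $\ell_{v(y)}$. This is a connected subgraph of $\Z^2$.

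\begin{proposition}\label{prop:example}
Every finite non-empty set $A$ in $G_\ell$ satisfies
\begin{equation}\label{eq:iso}
|A|\le2\,|\partial A|^2\,\ell_i,\qquad\text{where }i=\lfloor\log_2|\partial A|\rfloor .
\end{equation}
If $\sum_i2^{-i}\log\ell_i=\infty$, then $p_c(G_\ell)=1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both parts, convergence of the series implies $\Gamma(G)<\infty$. This is immediate in (a), and follows from Theorem~\ref{thm:check} in (b). Theorem~\ref{thm:main} then gives $p_c(G)<1$. Assume from now on that the series diverges.

For (a), take $\ell_i:=2^{\lfloor h(2^i)\rfloor}$. Since $h$ is non-decreasing, $\sum_i2^{-i}h(2^i)=\infty$, and so $p_c(G_\ell)=1$. By \eqref{eq:iso}, a set with at most $k$ boundary edges has at most $2k^2e^{h(k)}$ vertices. This also bounds the length of any chain of such sets.

For (b), a half-line is a counterexample if $\psi$ is bounded. Otherwise, normalize $\psi(1)=1$, and let $n_i$ be the largest power of $2$ with $\psi(n_i)\le2^i$. Since $\psi(4n)\le2\psi(n)$, we have $n_{i+1}\ge4n_i$. So $\ell_i:=4^{-i}n_i$ is a non-decreasing sequence of powers of $2$. If $2^i\le|\partial A|<2^{i+1}$, then \eqref{eq:iso} gives $|A|\le8n_i$, and therefore
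\[
\psi(|A|)\le\sqrt8\,\psi(n_i)\le\sqrt8\,|\partial A| .
\]
Grouping the indices $j$ according to the least $i\ge0$ with $\psi(2^j)\le2^i$, we find that
\[
\infty=\sum_j\frac1{\psi(2^j)}\le\sum_i2^{1-i}(1+\log_2n_i)=\sum_i2^{1-i}(1+2i+\log_2\ell_i).
\]
Hence $\sum_i2^{-i}\log\ell_i=\infty$, and $p_c(G_\ell)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
A \emph{band of level $i$} is a set of rows $b2^i\le y<(b+1)2^i$, for an integer $b\ge0$.

\paragraph{Step 1.} {\em The isoperimetric inequality.}
\medbreak
Let $k=|\partial A|$, so that $2^i\le k<2^{i+1}$. Decompose $A$ into maximal horizontal segments. Each has a boundary edge at its right end, so there are at most $k$ segments, and $A$ meets at most $k$ rows.

Fix a segment, and consider the band of level $i+1$ containing it. This band has more than $k$ rows, so one of them is disjoint from $A$. Vertical edges between rows $y-1$ and $y$ of the band have $v(y)\le i$. Hence, if $x$ is a positive multiple of $\ell_i$, column $x$ contains all its vertical edges within the band. Each such column that meets the segment therefore contains an edge of $\partial A$. So the segment meets at most $k$ of these columns, and has at most $(k+1)\ell_i$ vertices. This gives $|A|\le k(k+1)\ell_i\le2k^2\ell_i$.

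\paragraph{Step 2.} {\em Blocked boxes.}
\medbreak
Fix $p\in(0,1)$ and set $L_i:=\ell_{i+1}/\ell_i$. A \emph{box of level $i$} is the part of a band of level $i$ lying in the columns $a\ell_i\le x\le(a+1)\ell_i$, for an integer $a\ge0$. A box of level $i+1$ is the union of $L_i$ consecutive \emph{slices}, each made of two boxes of level $i$, one above the other.

Say that a box of level $0$ is \emph{blocked} if one of its edges is closed. Inductively, a slice is blocked if both of its boxes are blocked, and a box of level $i+1$ is blocked if one of its slices is blocked. These events depend only on horizontal edges, and distinct boxes of the same level share no horizontal edge. So the probability $a_i$ that a box of level $i$ is blocked satisfies
\begin{equation}\label{eq:rec}
a_0=1-p^{\ell_0}>0,\qquad a_{i+1}=1-(1-a_i^2)^{L_i}.
\end{equation}

We claim that the vertices of a blocked box can be colored red and blue so that the left column is red, the right column is blue, and every edge of the box with endpoints of different colors is closed. This is clear at level $0$. At level $i+1$, choose a blocked slice and color its two boxes by induction. The edges joining these two boxes have $v(y)=i$, so they lie in the left or right column of the slice, and their endpoints have the same color. Color everything to the left of the slice red and everything to its right blue. This proves the claim.

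Now consider the box of level $i+1$ containing the origin, and let $B_i$ be the event that one of its slices other than the first is blocked. All edges of $G_\ell$ leaving this box start in its right column. On $B_i$, the coloring built from such a slice therefore gives a finite red set that has a closed boundary and contains $[0,\ell_i]\times[0,2^{i+1})$.

The events $B_i$ are independent, as $B_i$ depends only on horizontal edges between columns $\ell_i$ and $\ell_{i+1}$. Moreover, $\ell_i\to\infty$ because $\sum_i2^{-i}\log\ell_i=\infty$. By the Borel--Cantelli lemma, all clusters are almost surely finite provided that $\sum_i\PP_p[B_i]=\infty$.

\paragraph{Step 3.} {\em The series $\sum_i\PP_p[B_i]$ diverges.}
\medbreak
Suppose that it converges. If $L_i\ge2$, which happens infinitely often, then $a_{i+1}\le a_i^2+\PP_p[B_i]\le2\PP_p[B_i]$. If $L_i=1$, then $a_{i+1}\le a_i$. Hence $a_i\to0$. For $i$ large we thus have $a_{i+1}\le\frac12$, and \eqref{eq:rec} gives
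\[
L_ia_i^2\le-\log(1-a_{i+1})\le2a_{i+1}.
\]
The non-negative finite numbers $u_i:=2^{-i}\log(1/a_i)$ then satisfy
\[
u_{i+1}\le u_i-2^{-i-1}\log(L_i/2)
\]
for all large $i$. This forces $\sum_i2^{-i}\log L_i<\infty$. But
\[
\sum_{i\ge0}2^{-i}\log\ell_i=2\log\ell_0+\sum_{i\ge0}2^{-i}\log L_i,
\]
and the left-hand side is infinite, a contradiction. Since $p\in(0,1)$ was arbitrary, $p_c(G_\ell)=1$.
\end{proof}

\end{document}
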